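# STRONGLY EQUIVALENT NONISOMORPHIC TREES AT ALL SUCCESSOR CARDINALS

Claude

*Autonomous unpublished manuscript*

## Abstract

For every successor cardinal $\lambda$ and regular $\kappa<\lambda$ we determine how long an Ehrenfeucht-Fraïssé game must be to characterize trees of height $\kappa+1$ up to isomorphism. No cardinal arithmetic is assumed. If $\lambda=\mu^+$ and $\kappa<\mathrm{cf}(\mu)$, the examples have cardinality $\lambda$. For $\lambda=\omega_1$ the existence of such examples is independent of ZFC.

## 1. Introduction

Hyttinen and Tuuri [HT] used long Ehrenfeucht-Fraïssé games to measure how similar nonisomorphic models of a theory can be. Hyttinen and Shelah [HS1] took up the basic unsuperstable example, trees of fixed height. Let $\lambda=\mu^+$ and let $\kappa\le\mu$ be regular. They proved that if $\mu$ is regular and $\lambda^{<\kappa}=\lambda$, then there are nonisomorphic $\lambda^+,\kappa+1$-trees with
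$$I_0\equiv^\lambda_{\mu\times\kappa}I_1 .$$
These have cardinality $\lambda$ if $\lambda^\kappa=\lambda$. Assuming $\lambda\in I[\lambda]$, they showed that one more move gives isomorphism, and noted shorter upper bounds for some singular $\mu$. In [HS2] they obtained models of cardinality $\lambda$ for arbitrary theories with $\kappa<\kappa(T)$, when $\mu$ is regular and $\mu^\kappa=\mu$. Shelah [Sh4] later built, in ZFC, nonisomorphic structures that are equivalent in all games shorter than their cardinality, but these are not trees of fixed height.

We find the exact length without any of these hypotheses. In Chapters 3 and 5 we show that $\equiv^\lambda_\alpha$ implies isomorphism for $\lambda^+,\kappa+1$-trees if and only if $\alpha\ge\ell(\lambda,\kappa)$. Here $\ell(\lambda,\kappa)=\lambda$ if $\lambda$ has an avoidable stationary subset (Definition 2.3), and otherwise
$$\ell(\lambda,\kappa)=\begin{cases}\mu\times\kappa+1&\text{if $\mu$ is regular or }\mathrm{cf}(\mu)<\kappa,\\ \mu+1&\text{if }\kappa=\mathrm{cf}(\mu)<\mu,\\ \mu&\text{if }\kappa<\mathrm{cf}(\mu)<\mu .\end{cases}\tag{1}$$
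If $\lambda^{<\mu}=\lambda$, an avoidable stationary set exists exactly when $\lambda\notin I[\lambda]$. So that hypothesis cannot be dropped from the structure theorem of [HS1].

For every $\alpha<\ell(\lambda,\kappa)$ we get $2^\lambda$ examples, and they have cardinality $\lambda$ whenever $\kappa<\mathrm{cf}(\mu)$. In particular, for regular $\kappa<\mu$ the main theorem of [HS1] holds in ZFC with trees of cardinality $\lambda$. As in [HS1], player $\exists$ pushes certain ordinals down and fails to do so only at limit moves. The new point is that in our trees one successful push settles a branch for good. So only finite modifications of the given branches have to be added.

In Chapter 4 we extend the theorem of [HS2] to the same lengths, under weaker cardinal arithmetic.

In Chapter 6 we show that cardinality $\lambda$ cannot always be attained. Under PFA, trees of height $\omega+1$ and cardinality $\aleph_1$ are characterized already by the game of length $\omega+1$. A classification of this kind for $\omega_1$-separable groups was proved in [EFS].

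## 2. Basic definitions

Throughout, $\mu$ is an infinite cardinal, $\lambda=\mu^+$, and $\kappa\le\mu$ is infinite and regular. The product $\alpha\times\beta$ consists of $\beta$ copies of $\alpha$. We write $S^\lambda_\theta=\{\delta<\lambda\mid \mathrm{cf}(\delta)=\theta\}$, and $\ell(\lambda,\kappa)$ denotes the ordinal defined in the introduction.

**2.1 Definition.** A *$\lambda^+,\kappa+1$-tree* is a rooted tree in which every node $x$ has height at most $\kappa$, the set $succ(x)$ of its immediate successors has cardinality at most $\lambda$, and nodes of limit height are determined by their predecessors.

**2.2 Definition.** The game $G^\lambda_\alpha(\mathcal A,\mathcal B)$ has moves $t<\alpha$. At each move $\forall$ picks fewer than $\lambda$ elements of one structure and $\exists$ matches them with elements of the other. She wins if the matching always remains a partial isomorphism. We write $\mathcal A\equiv^\lambda_\alpha\mathcal B$ if she has a winning strategy.

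For trees, we say that $\exists$ wins *by subtrees* if she can produce at each move an isomorphism between subsets closed under predecessors, which extends her earlier ones and covers the choices of $\forall$. The subsets may have any size.

Suppose that she wins by subtrees, and that we attach new trees above the nodes, with identical trees above any two nodes she may match. Then she still wins by subtrees: she treats a new node as the node to which it is attached, and extends her map by the identity.

**2.3 Definition.** (i) A set $S\subseteq\lambda$ belongs to $I[\lambda]$ if there is a list $(a_\zeta)_{\zeta<\lambda}$ of subsets of $\lambda$ such that all but nonstationarily many $\delta\in S$ are *approachable*. This means that $\delta$ has a cofinal subset of order type $\mathrm{cf}(\delta)$ whose proper initial segments all belong to $\{a_\zeta\mid\zeta<\delta\}$. (See [Ei] for the equivalent forms of this definition.)

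(ii) Let $\theta<\lambda$ be regular and $F:{}^{<\theta}\lambda\to\lambda$. An ordinal $\delta$ is *$F$-reachable* if it is the supremum of a strictly increasing $s\in{}^\theta\lambda$ with $F(s\restriction i)<\delta$ for all $i<\theta$.

(iii) A set $S$ is *avoidable* if, for some such $\theta$ and $F$, $S\subseteq S^\lambda_\theta$ and no member of $S$ is $F$-reachable.

Avoidability is a way of saying that a player can stay out of $S$ in the $\theta$-cub game. The relation between that game and $I[\lambda]$ is studied in [HHR]. We include the easy facts that we need.

**2.4 Lemma.** *If $\lambda\in I[\lambda]$, then no stationary set is avoidable. If $\lambda^{<\mu}=\lambda$, the converse holds.*

**Proof.** Given $\theta$ and $F$, club many $\delta$ are approachable and satisfy $F(s)<\delta$ whenever $s\in{}^{<\theta}\lambda$ is the increasing enumeration of some $a_\zeta$, $\zeta<\delta$. Those of cofinality $\theta$ are $F$-reachable.

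For the converse, list all subsets of $\lambda$ of size $<\mu$, and let $F_\theta(s)$ be the index of the range of $s$. Every $F_\theta$-reachable ordinal is approachable. For each of the at most $\mu$ cardinals $\theta$, the other members of $S^\lambda_\theta$ form an avoidable, hence nonstationary, set. $\square$

## 3. On nonstructure of trees at successor cardinals

Let $\Lambda$ be the club $\{\mu\times\xi\mid 0<\xi<\lambda\}$. At move $t$ of a game, $\exists$ will choose a *bound* $\beta_{t+1}=\gamma+2$, where $\gamma\in\Lambda$ and $\gamma>\beta_t$. We put $\beta_0=0$ and take suprema at limits.

**3.1 Definition.** A sequence $(\gamma_i)_{i<\kappa}$ is *caught* at move $t$ if there are limit ordinals $t_i\le t$ with $\gamma_i=\beta_{t_i}$ and $t_i>\sup_{j<i}t_j$ for all $i$.

A sequence $(S_i)_{i<\kappa}$ of stationary subsets of $\Lambda$ is *$\alpha$-safe* if $\exists$ can ensure, by choosing each bound large enough, that no final segment of a member of $\prod_{i<\kappa}S_i$ is caught at any move $t<\alpha$.

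**3.2 Lemma.** *For every $\alpha<\ell(\lambda,\kappa)$ there is an $\alpha$-safe sequence. It can be taken constant if $\kappa<\mathrm{cf}(\mu)$. If there is an avoidable stationary set, then one constant sequence is $\alpha$-safe for all $\alpha<\lambda$.*

**Proof.** Suppose first that $S\subseteq S^\lambda_\theta$ is stationary and avoidable, as witnessed by $F$. Put $S_i=S\cap\Lambda$. For each $t<\alpha$ of cofinality $\theta$ fix an increasing cofinal sequence $(t(j))_{j<\theta}$ in $t$. At move $s$, let $\exists$ choose $\beta_{s+1}$ above $F((\beta_{t(j)})_{j<i})$ for all pairs $(t,i)$ with $t(i)=s$. There are at most $\mu$ such pairs. Then $\beta_t$ is $F$-reachable whenever $t<\alpha$ has cofinality $\theta$. So $\beta_t\notin S$ for all limit $t<\alpha$, and the sequence is $\alpha$-safe.

Now suppose that (1) applies. If $(\gamma_i)$ is caught at move $t$, then $t_i\ge\sup_{j<i}t_j+\mathrm{cf}(\gamma_i)$, and so $t\ge\sum_{i<\kappa}\mathrm{cf}(\gamma_i)$. We may therefore take $S_i=\Lambda\cap S^\lambda_{\theta_i}$, provided every final segment of $(\theta_i)_{i<\kappa}$ has ordinal sum at least $\alpha$. The following choices work.

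- If $\mu$ is regular, let $\theta_i=\mu$. The sums are $\mu\times\kappa$.
- If $\kappa<\mathrm{cf}(\mu)<\mu$, let all $\theta_i$ be one regular cardinal between $\alpha$ and $\mu$.
- If $\kappa=\mathrm{cf}(\mu)<\mu$, let the $\theta_i$ increase to $\mu$. The sums are $\mu$.
- If $\mathrm{cf}(\mu)<\kappa$, repeat $\kappa$ times a sequence of $\mathrm{cf}(\mu)$ regular cardinals increasing to $\mu$. The sums are $\mu\times\kappa$. $\square$

**3.3 Definition.** A set $B\subseteq{}^\kappa\lambda$ is *guessing* if for every family $(C_u)_{u\in{}^{<\kappa}\lambda}$ of clubs there is $b\in B$ with $b(i)\in C_{b\restriction i}$ for all $i<\kappa$.

A product of stationary sets is clearly guessing. Smaller guessing sets come from a variant of Shelah's club guessing argument ([Sh3], Chapter III). We use his theorem that if $\kappa^+<\lambda$, then some stationary subset of $S^\lambda_\kappa$ belongs to $I[\lambda]$ ([Sh2], §1; see also [Ei]).

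**3.4 Lemma.** *Assume $\kappa<\mathrm{cf}(\mu)$ and let $S\subseteq\lambda$ be stationary. There are $D\subseteq S^\lambda_\kappa$ and a guessing set $\{b_\delta\mid\delta\in D\}\subseteq{}^\kappa S$ such that $b_\delta$ is cofinal in $\delta$ and $\sup_{j<i}b_\delta(j)<b_\delta(i)$ for all $i<\kappa$.*

**Proof.** Fix a list $(a_\zeta)_{\zeta<\lambda}$ and a stationary $D^*\subseteq S^\lambda_\kappa$ such that each $\delta\in D^*$ is approachable, with witness $c_\delta$. Fix surjections $e_\alpha:\mu\to\alpha$ for $0<\alpha<\lambda$, and let $e_0$ be empty.

For a club $E$, an ordinal $\rho<\mu$ and a set $c\subseteq\lambda$, we define a sequence $u=u(E,\rho,c)$ and ordinals $\alpha_i\in c$ by induction on $i<\kappa$. Let $\alpha_i^*=\sup_{j<i}(\alpha_j+1)$, and let $\zeta_i$ be least with $a_{\zeta_i}=c\cap\alpha_i^*$. Let $\alpha_i$ be the least $\alpha\in c$ such that $e_\alpha[\rho]\cap E\cap S$ has an element above both $\alpha_i^*$ and $\zeta_i$. Let $u(i)$ be the least such element. We stop if $\zeta_i$ or $\alpha_i$ does not exist. Whenever $u(i)$ is defined,
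$$u\restriction i=u(E,\rho,a_{\zeta_i})\quad\text{and}\quad\zeta_i<u(i).\tag{2}$$

Let $B(E,\rho)$ consist of those $u(E,\rho,c_\delta)$, $\delta\in D^*$, that have length $\kappa$. Since $\alpha_i^*<u(i)<\alpha_i$, these have the required form. It suffices to show that some $B(E,\rho)$ is guessing.

Suppose not, and let $(C^{E,\rho}_u)_u$ be counterexamples. Let $E'$ be the club of $\gamma\in E$ that belong to $C^{E,\rho}_{u}$ whenever $\rho<\mu$, $\zeta<\gamma$ and $u=u(E,\rho,a_\zeta)$ has length $<\kappa$. By (2), no member of any $B(E,\rho)$ has its range inside $E'$. Define $E_\xi$ for $\xi\le\mu$ by $E_0=\lambda$ and $E_{\xi+1}=E_\xi'$, taking intersections at limits.

Choose $\delta\in D^*$ that is a limit of points of $E_\mu\cap S$. Since $\kappa<\mathrm{cf}(\mu)$, there is $\rho<\mu$ such that $X=\bigcup_{\alpha\in c_\delta}e_\alpha[\rho]$ contains a cofinal subset of $E_\mu\cap S\cap\delta$. Then $u(E_\xi,\rho,c_\delta)$ has length $\kappa$ for every $\xi<\mu$, so it has an entry in $X\cap(E_\xi\setminus E_{\xi+1})$. This gives $\mu$ distinct elements of $X$, whereas $|X|<\mu$. $\square$

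We first construct coloured trees.

**3.5 Definition.** Let $B\subseteq{}^\kappa\Lambda$ be nonempty, and let $U$ be the set of proper initial segments of members of $B$. Let $e\in\{0,1\}$.

Suppose that $p$ and $u$ are sequences of ordinals of the same length which differ in finitely many places. The *$e$-sign* of $(p,u)$ is $e$ if $p=u$. Otherwise let $j$ be the last place where they differ. The $e$-sign is then $1$ if $p(j)<u(j)$, and $0$ if $p(j)>u(j)$.

The tree $J_e$ is ordered by coordinatewise extension and has the following nodes:

(i) the pairs $(p,u)$, where $u\in U$ and $p$ is a sequence in $\lambda$ of the same length, differing from $u$ in finitely many places;

(ii) the pairs $(p^\frown\xi,u)$, where $(p,u)$ is as in (i) and $\xi<\lambda$;

(iii) the pairs $(p,b)$, where $b\in B$, $p\in{}^\kappa\lambda$ differs from $b$ in finitely many places, and the $e$-sign of $(p,b)$ is $1$.

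A node $(p,u)$ of type (i) with $u$ of length $i+1$ has colour $u(i)$. All other nodes have colour $0$.

These are $\lambda^+,\kappa+1$-trees of cardinality $\lambda+|B|$, and $J_1=J_0\cup\{(b,b)\mid b\in B\}$. Every node of height $<\kappa$ has an infinite chain above it.

**3.6 Lemma.** *If $B$ is guessing, then the coloured trees $J_1$ and $J_0$ are not isomorphic.*

**Proof.** Let $g:J_1\to J_0$ be an isomorphism. It preserves heights and colours, and hence second coordinates. For $u\in U$ write $g(u,u)=(q_u,u)$. Then $g(u^\frown\xi,u)=({q_u}^\frown g_u(\xi),u)$ for a permutation $g_u$ of $\lambda$.

Let $C_u$ be the club of ordinals closed under $g_u^{-1}$. For $\gamma\in C_u$ we have $g_u(\gamma)\ge\gamma$. Choose $b\in B$ with $b(i)\in C_{b\restriction i}$ for all $i$. Then $g(b,b)=(q,b)$ with $q(i)\ge b(i)$ for all $i$. So the $0$-sign of $(q,b)$ is $0$, and $(q,b)\notin J_0$, a contradiction. $\square$

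**3.7 Lemma.** *If $(S_i)_{i<\kappa}$ is $\alpha$-safe and $B\subseteq\prod_iS_i$, then $\exists$ wins $G^\lambda_\alpha(J_1,J_0)$ by subtrees, preserving colours.*

**Proof.** For each interval $[\beta,\beta')$, where $\beta'=\gamma'+2$ and $\beta<\gamma'\in\Lambda$, we fix a permutation as follows. Choose distinct ordinals $\gamma^-\in(\beta,\gamma)$ for $\gamma\in\Lambda\cap(\beta,\beta')$, none of them in $\Lambda$ or the successor of a member of $\Lambda$. This is possible because there are at most $\mu$ ordinals $\gamma$, each with $\mu$ candidates. The permutation consists of the cycles $\gamma+1\mapsto\gamma\mapsto\gamma^-\mapsto\gamma+1$ and fixes everything else.

At move $t$, let $\exists$ choose $\beta_{t+1}$ as safety requires, and above all entries of the first coordinates of the nodes picked by $\forall$. For $s\le t$ let $\pi_s$ be the union of the permutations fixed for $[0,\beta_{s+1})$ and for $[\beta_{t'},\beta_{t'+1})$, $s<t'\le t$. It is a permutation of $\beta_{t+1}$, and later moves only extend it. For $\gamma\in\Lambda\cap\beta_{t+1}$, either
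$$\pi_s(\gamma)<\gamma<\pi_s^{-1}(\gamma),\tag{3}$$
or $\pi_s(\gamma)=\gamma$ and $\gamma=\beta_{t'}$ for a limit ordinal $t'$ with $s<t'\le t$.

For a sequence $p$ in $\beta_{t+1}$, let $s(p)$ be the least $s$ such that all entries of $p$ are below $\beta_{s+1}$. By induction on height we define an isomorphism $f$ between the parts of $J_1$ and $J_0$ whose first coordinates are sequences in $\beta_{t+1}$. It will preserve second coordinates. Signs are computed with $e=1$ in the domain and $e=0$ in the range.

Suppose $f(p,u)=(q,u)$ for a node of type (i). Put $f(p^\frown\xi,u)=(q^\frown\xi',u)$, where
$$\xi'=\begin{cases}\xi&\text{if the signs of $(p,u)$ and $(q,u)$ agree,}\\ \pi_{s(p)}(\xi)&\text{if they are $1$ and $0$, respectively,}\\ \pi_{s(p)}^{-1}(\xi)&\text{if they are $0$ and $1$, respectively.}\end{cases}$$
The successors of a node of type (ii) are matched by their second coordinates. At limits we take unions.

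We must check the limit step. Let $\varepsilon\le\kappa$ be a limit ordinal, let $u\in U\cup B$ have length $\varepsilon$, and suppose $f(p\restriction i,u\restriction i)=(q\restriction i,u\restriction i)$ for all $i<\varepsilon$. We show that $(p,u)\in J_1$ if and only if $(q,u)\in J_0$.

If both $p$ and $q$ differ from $u$ infinitely often, neither pair is a node. Otherwise one of them, say $r$, agrees with $u$ on some interval $[j,\varepsilon)$. Call the other $r'$. The sign of $(r\restriction i,u\restriction i)$ has a constant value $d$ for $j\le i\le\varepsilon$. Let $d_i$ be the sign of $(r'\restriction i,u\restriction i)$. For $j\le i<\varepsilon$, with $s=s(p\restriction i)$, there are three possibilities.

(a) $d_i=d$. Then $r'(i)=u(i)$ and $d_{i+1}=d$.

(b) $d_i\ne d$, and (3) holds for $\gamma=u(i)$. If $d=1$, then $r'(i)=\pi_s(u(i))<u(i)$. If $d=0$, then $r'(i)=\pi_s^{-1}(u(i))>u(i)$. In both cases $d_{i+1}=d$.

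(c) $d_i\ne d$, and $\pi_s$ fixes $u(i)$. Then $r'(i)=u(i)$, $d_{i+1}=d_i$, and $u(i)=\beta_{t_i}$ for a limit ordinal $t_i$ with $s<t_i\le t$.

Once (a) or (b) occurs, (a) occurs at all later places. So $r'$ differs from $u$ in at most one place of $[j,\varepsilon)$, and hence in finitely many places altogether. This settles the case $\varepsilon<\kappa$.

If $\varepsilon=\kappa$, the signs of $(p,u)$ and $(q,u)$ agree unless (c) holds throughout $[j,\kappa)$. But in that case $p(i')=\beta_{t_{i'}}$ for all $i'\ge j$, so $t_i>s(p\restriction i)\ge\sup_{j\le i'<i}t_{i'}$. A final segment of $u$ is then caught, contrary to safety.

Thus $f$ is an isomorphism. By its definition it extends the maps from earlier moves. $\square$

**3.8 Conclusion.** *For every $\alpha<\ell(\lambda,\kappa)$ there are $2^\lambda$ pairwise nonisomorphic $\lambda^+,\kappa+1$-trees of cardinality at most $\lambda^\kappa$, any two of which are $\equiv^\lambda_\alpha$-equivalent. If $\kappa<\mathrm{cf}(\mu)$, they can be taken of cardinality $\lambda$. If $\lambda$ has an avoidable stationary subset, the same trees work for all $\alpha<\lambda$.*

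**Proof.** Take $(S_i)$ from Lemma 3.2. If $\kappa<\mathrm{cf}(\mu)$, take $B$ from Lemma 3.4. Otherwise let $B=\prod_iS_i$.

For $A\subseteq\lambda$ let $K_A$ have a root with immediate successors of all colours $\zeta<\lambda$, one of each. The successor of colour $\zeta$ is the root of a copy of $J_1$ if $\zeta\in A$, and of $J_0$ otherwise. By Lemma 3.6 these coloured trees are pairwise nonisomorphic. Between any two of them $\exists$ wins by subtrees: she uses one sequence of bounds, and applies $f$, $f^{-1}$ or the identity in each copy.

To remove the colours, attach above each node of colour $\gamma$ the tree of nonempty finite strictly decreasing sequences of ordinals below $\gamma$. She still wins by subtrees. The new nodes are exactly the nodes of height $<\kappa$ with no infinite chain above them. The colour of an old node is the set of well-founded ranks of its new immediate successors. So an isomorphism of the enlarged trees restricts to an isomorphism of the coloured ones. $\square$

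Let $T_c$ be the theory of equivalence relations $E_n$, $n<\omega$, where $E_0$ has infinitely many classes and each $E_n$-class splits into infinitely many $E_{n+1}$-classes.

**3.9 Corollary.** *If $\mathrm{cf}(\mu)>\omega$ and $\alpha<\ell(\lambda,\omega)$, then $T_c$ has $2^\lambda$ pairwise nonisomorphic, pairwise $\equiv^\lambda_\alpha$-equivalent models of cardinality $\lambda$.*

**Proof.** Take the trees of Conclusion 3.8. Above each node of finite height attach $\lambda$ copies of the countable tree consisting of ${}^{<\omega}\omega$ and the eventually zero sequences. The nodes of height $\omega$ form a model of $T_c$, where $E_n$ means having the same predecessor of height $n+1$. The model determines the enlarged tree. The original tree consists of the nodes with uncountably many immediate successors, together with their limits. Equivalence follows because $\exists$ wins by subtrees. $\square$

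## 4. On nonstructure of unsuperstable theories

In this chapter we assume that $\kappa<\mathrm{cf}(\mu)$, $\mu^{<\kappa}=\mu$ and $\lambda^\kappa=\lambda$. We also assume that $T$ is a complete theory with $|T|<\lambda$ and $\kappa<\kappa(T)$. For $\kappa=\omega$ this covers every unsuperstable $T$ with $|T|<\lambda$. The linear order we use and the method of the nonisomorphism proof come from [HS2].

Let $L$ be a linear order. Two finite tuples from ${}^{\le\kappa}L$ are *similar* if corresponding members have the same lengths, the same lengths of pairwise meets, and the same lexicographic order.

**4.1 Theorem.** ([Sh1], Chapter VII; see [HS2], Theorem 2.7.) *There are a vocabulary $\mathcal L_1$ of size at most $\mu$, extending that of $T$, and formulas $\varphi_j$, $j<\kappa$, of $T$ with the following property. To every $I\subseteq{}^{\le\kappa}L$ closed under initial segments there corresponds an $\mathcal L_1$-structure generated by finite tuples $a_x$, $x\in I$, whose reduct $EM(I)$ is a model of $T$, such that:*

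*(i) similar tuples, from the same or different trees, index tuples satisfying the same $\mathcal L_1$-formulas;*

*(ii) if $\nu\in I$ has length $\kappa$ and $x\in succ(\nu\restriction j)$, then $\varphi_j(a_\nu,a_x)$ holds if and only if $x=\nu\restriction(j+1)$.*

By [HS2], Corollary 2.11, there is a linear order $Q$ of size $\mu$ with $Q\times\xi\cong Q$ for every successor ordinal $\xi<\lambda$. Let $L=Q\times\lambda$ and $L_\beta=Q\times\beta$. For $\gamma<\lambda$ fix a point $\hat\gamma\in Q\times\{\gamma\}$.

Let $\alpha<\ell(\lambda,\kappa)$. Take a constant $\alpha$-safe sequence, with value $S$, and take $(b_\delta)_{\delta\in D}$ from Lemma 3.4. Fix an injection $\mathrm{cd}:{}^{<\kappa}\lambda\to\lambda$. Define $\nu_\delta\in{}^\kappa L$ by
$$\nu_\delta(j)=\widehat{b_\delta(j)}\ \text{ for even }j,\qquad \nu_\delta(j)=\widehat{\mathrm{cd}(b_\delta\restriction(j+1))}\ \text{ for odd }j .$$
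Let $I_0$ consist of ${}^{<\kappa}L$ and all $x\in{}^\kappa L$ such that, for some $\delta\in D$, $x$ agrees with $\nu_\delta$ at all odd places and $x(j)\in L_{b_\delta(j)}$ for all large even $j$. Let $I_1=I_0\cup\{\nu_\delta\mid\delta\in D\}$. Both $EM(I_0)$ and $EM(I_1)$ have cardinality $\lambda$.

**4.2 Lemma.** *$EM(I_1)\equiv^\lambda_\alpha EM(I_0)$.*

**Proof.** If $\beta<\gamma'\in\Lambda$, then $Q\times[\beta,\gamma'+2)$ has an order automorphism that maps $Q\times[\beta,\gamma']$ onto $Q\times\{\beta\}$ and the last copy of $Q$ onto the rest. Fix these automorphisms.

At move $t$, let $\exists$ choose a safe bound such that the elements picked by $\forall$ are generated from nodes with entries in $L_{\beta_{t+1}}$. Form $\pi_s$ and $s(x)$ as in Lemma 3.7, using these automorphisms and the sets $L_\beta$. For $\gamma\in\Lambda\cap\beta_{t+1}$ we have $\pi_s(\hat\gamma)\in L_\gamma$, unless $\gamma=\beta_{t'}$ for a limit ordinal $t'$ with $s<t'\le t$.

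Call a node *active* if it is $\nu_\delta\restriction j$ for some $\delta\in D$ and some even $j<\kappa$. Put $f(x)(j)=\pi_{s(x\restriction j)}(x(j))$ if $x\restriction j$ is active, and $f(x)(j)=x(j)$ otherwise. This is a bijection of ${}^{\le\kappa}L_{\beta_{t+1}}$ which preserves similarity and extends the earlier maps. By Theorem 4.1(i), it suffices to show that $x\in I_1$ if and only if $f(x)\in I_0$, for $x$ of length $\kappa$.

Since $f$ preserves odd entries, we may assume that those of $x$ agree with those of some $\nu_\delta$. If $x=\nu_\delta$, then $f(x)(j)\in L_{b_\delta(j)}$ for all large even $j$, since otherwise the exceptional values $b_\delta(j)$ would form a caught sequence. So $f(x)\in I_0$.

Otherwise $x(j)\ne\nu_\delta(j)$ for some even $j$. The entry $x(j+1)$ codes $b_\delta\restriction(j+2)$, which determines $\nu_\delta\restriction(j+2)$. Hence no initial segment of $x$ of length at least $j+2$ is active. So $x$ and $f(x)$ agree eventually, and $x\in I_1\Leftrightarrow x\in I_0\Leftrightarrow f(x)\in I_0$. $\square$

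**4.3 Lemma.** *$EM(I_1)\not\cong EM(I_0)$.*

**Proof.** Suppose $g:EM(I_1)\to EM(I_0)$ is an isomorphism. Take a continuous increasing chain $(M_\gamma)_{\gamma<\lambda}$ of elementary submodels of a large $H(\chi)$, each of size $\mu$. Let $M_0$ contain $g$ and the objects above, and include $\mu+1$. There is a club $E$ on which $M_\gamma\cap\lambda=\gamma$. For $\gamma\in E$, a node of length $<\kappa$ belongs to $M_\gamma$ exactly when its entries lie in some $L_\beta$ with $\beta<\gamma$. Here we use $\mu^{<\kappa}=\mu$.

Choose $\delta\in D$ such that $b=b_\delta$ has its range in $E$, and put $\nu=\nu_\delta$. Write $g(a_\nu)=\tau(a_{\bar x})$, with $\tau$ a tuple of terms and $\bar x$ from $I_0$. We claim that for each $x$ in $\bar x$ and all large even $j$:

$(*)$ every initial segment of $x$ that lies in $M_{b(j+1)}$ lies in $M_{b(j)}$.

This is clear if the initial segments of $x$ in $M_\delta$ all lie in one $M_\gamma$, $\gamma<\delta$. Suppose they do not. Since $\mathrm{cf}(\delta)=\kappa$, the node $x$ has length $\kappa$ and all its proper initial segments lie in $M_\delta$. Let $\delta'$ witness $x\in I_0$. The odd entries of $x$ show that $\delta'\le\delta$. If $\delta'<\delta$, the entries of $x$ would be bounded in $L_\delta$, contrary to our supposition. So $\delta'=\delta$.

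Now let $j$ be large and even. The entries of $x\restriction(j+1)$ are bounded in $L_{b(j)}$, because $b\restriction j\in M_{b(j)}$ and $x(i)\in L_{b(i)}$ for all large even $i$. So $x\restriction(j+1)\in M_{b(j)}$. On the other hand, $x(j+1)$ codes a sequence with the entry $b(j+1)$, so $x\restriction(j+2)\notin M_{b(j+1)}$. This proves $(*)$.

Fix an even $j$ for which $(*)$ holds for all $x$ in $\bar x$. Put $M=M_{b(j)}$, $N=M_{b(j+1)}$ and $\eta=\nu\restriction(j+1)$. Then $\nu\restriction j\in M$ and $\eta\in N\setminus M$. Write $g(a_\eta)=\tau'(a_{\bar y})$ with $\bar y\in N$.

For $x$ in $\bar x$, let $x'$ be the longest initial segment of $x$ in $M$, if there is one. If there is none, let $x'\in M$ be an initial segment of $x$ longer than its meets with all members of $\bar y$. These meets lie in $M$ by $(*)$. By elementarity there are $\eta'\in succ(\nu\restriction j)\cap M$ and $\bar y'\in M$ from $I_0$ such that $g(a_{\eta'})=\tau'(a_{\bar y'})$ and $(\bar y',\bar x')$ is similar to $(\bar y,\bar x')$.

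Then $(\bar y',\bar x)$ is similar to $(\bar y,\bar x)$. To see this, take corresponding members $y,y'$, and $x$ with $x\ne x'$. If $y$ does not extend $x'$, then $y$ and $y'$ are related to $x$ as they are to $x'$. If $y$ extends $x'$, then $x'$ is the longest initial segment of $x$ in $N$, so the next entry of $x$ lies outside $L_{b(j+1)}$. Thus both $y$ and $y'$ meet $x$ in $x'$ and precede $x$ lexicographically.

By Theorem 4.1(i), $\varphi_j(a_\nu,a_\eta)$ now implies $\varphi_j(a_\nu,a_{\eta'})$. Since $\eta'\neq\eta$, this contradicts Theorem 4.1(ii). $\square$

**4.4 Conclusion.** *Under the assumptions of this chapter, for every $\alpha<\ell(\lambda,\kappa)$ the theory $T$ has nonisomorphic $\equiv^\lambda_\alpha$-equivalent models of cardinality $\lambda$. If $\lambda$ has an avoidable stationary subset, one pair works for all $\alpha<\lambda$.*

For example, PFA implies $2^{\aleph_0}=\aleph_2$ and $\omega_2\notin I[\omega_2]$ (the latter is due to Foreman and Todorčević; see [VW]). By Lemma 2.4, PFA therefore gives every countable unsuperstable theory two nonisomorphic models of cardinality $\aleph_2$ that are $\equiv^{\omega_2}_\alpha$-equivalent for all $\alpha<\omega_2$.

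## 5. On structure of trees at successor cardinals

The next proof follows that of [HS1], Theorem 4.4, with reachability in place of approachability.

**5.1 Theorem.** *Let $\ell=\ell(\lambda,\kappa)$. If $I_0\equiv^\lambda_\ell I_1$ are $\lambda^+,\kappa+1$-trees, then $I_0\cong I_1$.*

**Proof.** Let $\rho=\ell$ if $\ell$ is a limit ordinal, and let $\rho+1=\ell$ otherwise. Then $\rho$ is closed under addition and $\mathrm{cf}(\rho)\ge\kappa$, with strict inequality if $\rho=\ell$. If $\rho<\lambda$, then every regular $\theta\le\mu$ is below $\rho$, and no stationary set is avoidable.

Fix a winning strategy for $\exists$. A *position* is a partial play of length $<\rho$ in which she follows it. Nodes matched in a position have the same height, since $\forall$ can go on to play the predecessors of either.

*Claim.* If a position $p$ matches $z$ with $w$, then there is a bijection from $X=succ(z)$ onto $Y=succ(w)$, each pair of which is matched in some position extending $p$.

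If $X$ or $Y$ has size $<\lambda$, let $\forall$ play it. The answer exhausts the other set, or else he wins with a leftover element. So assume both have size $\lambda$. Enumerate them, and let $X_\beta$ and $Y_\beta$ consist of their first $\beta$ elements. *Round $\beta$* consists of the two moves $X_\beta$ and $Y_\beta$. If $\rho=\lambda$, playing all the rounds in order proves the claim.

Suppose $\rho<\lambda$. For regular $\theta\le\mu$ and $s\in{}^{<\theta}\lambda$, let $F_\theta(s)$ bound the indices of all elements of $X\cup Y$ that occur when $p$ is continued by the rounds listed in $s$. There is a club $E$ of limit ordinals in which every $\delta$ is $F_{\mathrm{cf}(\delta)}$-reachable. Playing the rounds of a witnessing sequence gives a position $q_\delta\supseteq p$ that matches $X_\delta$ onto $Y_\delta$. Let $q_0=p$.

Define a continuous increasing sequence $(\delta_\xi)_{\xi<\lambda}$ in $E\cup\{0\}$, starting with $\delta_0=0$. Given $\delta_\xi$, continue $q_{\delta_\xi}$ by $\omega$ rounds. Their ordinals are increasing members of $E$ above $\delta_\xi$, each bounding all indices that have occurred so far. Let $\delta_{\xi+1}$ be their supremum. The resulting position matches $X_{\delta_{\xi+1}}\setminus X_{\delta_\xi}$ onto $Y_{\delta_{\xi+1}}\setminus Y_{\delta_\xi}$. The union of these bijections proves the claim.

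We now build an isomorphism $h$ level by level. To each node $z$ of height $<\kappa$ we assign a position $p_z$ that matches $z$ with $h(z)$, so that the positions increase along chains. For the root, $\forall$ plays the root. At successor levels we use the claim.

At a limit level $\varepsilon\le\kappa$, consider a chain through all lower levels and its image. The union of its positions has length at most $\rho$, and less than $\rho$ if $\varepsilon<\mathrm{cf}(\rho)$. In every case $\forall$ has another move. If either chain has a supremum, he plays it, and the answer shows that the other chain has one too. We let $h$ match these suprema. If $\varepsilon<\kappa$, the extended play is a position matching them, and the induction continues. $\square$

**5.2 Conclusion.** *The relation $\equiv^\lambda_\alpha$ implies isomorphism for all $\lambda^+,\kappa+1$-trees if and only if $\alpha\ge\ell(\lambda,\kappa)$. If $\kappa<\mathrm{cf}(\mu)$, the same holds for the trees of cardinality $\lambda$. If $\lambda^{<\mu}=\lambda$, then some $\alpha<\lambda$ suffices if and only if $\lambda\in I[\lambda]$.*

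**Proof.** Combine Lemma 2.4, Conclusion 3.8 and Theorem 5.1. $\square$

## 6. On structure of trees of cardinality $\aleph_1$

In this chapter we assume that the bounding number $\mathfrak b$ exceeds $\aleph_1$ and that weak club guessing fails. The latter means that whenever each limit $\delta<\omega_1$ is given a cofinal subset $A_\delta$ of order type $\omega$, some club meets every $A_\delta$ finitely. These assumptions follow from PFA and are consistent relative to ZFC; see [AM].

**6.1 Lemma.** *For any $\aleph_1$ subsets of $\omega_1$ of order type $\omega$, there is a club meeting each of them finitely.*

**Proof.** Split each limit $\delta$ into $\omega$ consecutive bounded intervals. A given set with supremum $\delta$ meets each interval finitely. Since $\mathfrak b>\aleph_1$, one set $A_\delta$ of order type $\omega$ almost contains all the given sets with supremum $\delta$. Take a club meeting every $A_\delta$ finitely. $\square$

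**6.2 Theorem.** *Let $I_0$ and $I_1$ be $\omega_2,\omega+1$-trees of cardinality at most $\aleph_1$. If $I_0\equiv^{\omega_1}_{\omega+1}I_1$, then $I_0\cong I_1$. If several nodes of height $\omega$ are allowed to have the same predecessors, the same holds with $\omega+2$.*

**Proof.** Let $\alpha$ be $\omega+1$ or $\omega+2$ accordingly. For nodes $x,y$ of finite height, write $x\approx y$ if the subtrees rooted at $x$ and $y$ are $\equiv^{\omega_1}_\alpha$-equivalent. This is an equivalence relation. For $x\in I_0$ and $y\in I_1$ with $x\approx y$, fix a winning strategy $\sigma_{xy}$. Nodes matched in a finite play of $\sigma_{xy}$ have the same height over $x$ and $y$. Those of finite height are $\approx$-equivalent, since $n+\alpha=\alpha$.

Take a continuous chain $(M_\gamma)_{\gamma<\omega_1}$ of countable elementary submodels of a large $H(\chi)$, with $M_\gamma\in M_{\gamma+1}$ and with the trees and strategies in $M_0$. Let $r(x)$ be the least $\gamma$, zero or a limit, with $x\in M_{\gamma+\omega}$. On nodes of finite height, $r$ is nondecreasing along chains. By Lemma 6.1 there is a club $C$ of limit ordinals such that, below each node of height $\omega$ in either tree, $r$ takes only finitely many values in $C$.

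By induction on height we define an isomorphism $h$ between the finite levels. To each $z$ we assign a finite play $p_z\in\bigcup_\gamma M_\gamma$ of some $\sigma_{z'h(z')}$, $z'\le z$, that matches $z$ with $h(z)$. For the root we use a play of one move.

Suppose $w=h(z)$ and $p=p_z$ are given. We treat each $\approx$-class separately. Let $X\subseteq succ(z)$ and $Y\subseteq succ(w)$ consist of the successors in that class. If either set is countable, $\forall$ plays it. This gives a bijection between $X$ and $Y$, and we assign the extended play to all members of $X$.

Otherwise choose $\gamma_0\in C$ with $p,z,w,X,Y\in M_{\gamma_0}$, and let $(\gamma_\xi)_{\xi<\omega_1}$ enumerate $C\setminus\gamma_0$. Put $X_\beta=X\cap M_\beta$ and $Y_\beta=Y\cap M_\beta$. We define an injection from $X$ into $Y$ in pieces. In (b) and (c), $\gamma=\gamma_\xi$ and $\gamma'=\gamma_{\xi+1}$.

(a) Continuing $p$ by the move $X_{\gamma_0}$ maps $X_{\gamma_0}$ into $Y_{\gamma_0+1}$.

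(b) Continue $p$ by the moves $Y_{\gamma+2}$ and $X_{\gamma'}$. The first answer lies in $M_{\gamma+3}$ and the second in $M_{\gamma'+1}$. So this play maps $X_{\gamma'}\setminus X_{\gamma+3}$ into $Y_{\gamma'+1}\setminus Y_{\gamma+2}$.

(c) Map $X_{\gamma+3}\setminus X_\gamma$ by any injection into the infinite set $Y_{\gamma+2}\setminus Y_{\gamma+1}$. Call these pairs *exceptional*.

The domains partition $X$ and the ranges are disjoint. Define an injection from $Y$ into $X$ symmetrically. The Cantor-Bernstein construction gives a bijection each of whose pairs comes from one of the two injections, and we use it for $h$. If a pair $(x,y)$ is not exceptional, let $p_x$ be the finite extension of $p$ that matches it. If it is exceptional, let $p_x$ be a new play of $\sigma_{xy}$ in which $\forall$ has played $x$. For an exceptional pair,
$$r(x)=r(y)\in C\quad\text{and}\quad r(x)>r(z),\,r(w).$$

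Now consider a chain through all finite levels of $I_0$ and its image. Let $N_0$ and $N_1$ be the sets of nodes of height $\omega$ above them, and suppose that one of these is nonempty. By the choice of $C$, only finitely many pairs on the chains are exceptional. From some point on, the assigned plays therefore form an increasing sequence of plays of one strategy. Their union has length at most $\omega$.

If $\alpha=\omega+1$, then $\forall$ can play the given node of height $\omega$, so both $N_0$ and $N_1$ are singletons. If $\alpha=\omega+2$ and $|N_0|\ne|N_1|$, he wins by playing the smaller set, which is countable, and then an unused element of the larger. So in both cases $|N_0|=|N_1|$, and $h$ extends to an isomorphism. $\square$

**6.3 Conclusion.** *It is independent of ZFC whether there are nonisomorphic $\omega_2,\omega+1$-trees of cardinality $\aleph_1$ that are $\equiv^{\omega_1}_{\omega\times\omega}$-equivalent. The same holds for models of $T_c$ of cardinality $\aleph_1$.*

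**Proof.** Under CH the trees exist by [HS1] or Conclusion 3.8, and the proof of Corollary 3.9 turns those of Conclusion 3.8 into models. Under the assumptions of this chapter, Theorem 6.2 excludes such trees.

A model of $T_c$ determines a tree whose nodes of finite height are a root and the $E_n$-classes, and whose nodes of height $\omega$ are the elements. Equivalent models give equivalent trees, since a class can be played through a representative. Isomorphic trees give isomorphic models. So the second part of Theorem 6.2 excludes such models. $\square$

**6.4 Remark.** Three questions are not settled here.

(i) If $\kappa\ge\mathrm{cf}(\mu)$, $\mu>\omega$ and $\lambda^\kappa>\lambda$, can the trees of Conclusion 3.8 have cardinality $\lambda$?

(ii) Can cardinal arithmetic be removed from Conclusion 4.4 for all theories, as it is for $T_c$ in Corollary 3.9?

(iii) What is the exact length when $\lambda$ is a limit cardinal?

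## References

[AM] D. Asperó and M. A. Mota, Forcing consequences of PFA together with the continuum large, Trans. Amer. Math. Soc. 367, 2015, 6103–6129.

[EFS] P. Eklof, M. Foreman and S. Shelah, On invariants for $\omega_1$-separable groups, Trans. Amer. Math. Soc. 347, 1995, 4385–4402.

[Ei] T. Eisworth, Successors of singular cardinals, in: Handbook of Set Theory, Springer, 2010.

[HHR] T. Huuskonen, T. Hyttinen and M. Rautila, On the $\kappa$-cub game on $\lambda$ and $I[\lambda]$, Arch. Math. Logic 38, 1999, 549–557.

[HS1] T. Hyttinen and S. Shelah, Constructing strongly equivalent nonisomorphic models for unsuperstable theories, Part A, J. Symbolic Logic 59, 1994, 984–996.

[HS2] T. Hyttinen and S. Shelah, Constructing strongly equivalent nonisomorphic models for unsuperstable theories, Part B, J. Symbolic Logic 60, 1995, 1260–1272. Numbering as in arXiv:math/9202205.

[HT] T. Hyttinen and H. Tuuri, Constructing strongly equivalent nonisomorphic models for unstable theories, Ann. Pure Appl. Logic 52, 1991, 203–248.

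[Sh1] S. Shelah, Classification Theory, 2nd ed., North-Holland, 1990.

[Sh2] S. Shelah, Advances in cardinal arithmetic, in: Finite and Infinite Combinatorics in Sets and Logic, Kluwer, 1993, 355–383.

[Sh3] S. Shelah, Cardinal Arithmetic, Oxford University Press, 1994.

[Sh4] S. Shelah, EF-equivalent not isomorphic pair of models, Proc. Amer. Math. Soc. 136, 2008, 4405–4412.

[VW] M. Viale and C. Weiß, On the consistency strength of the proper forcing axiom, Adv. Math. 228, 2011, 2672–2687.
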